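\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\hi}{h}
\newcommand{\lo}{\ell}

\title{A Short Proof That Optimal Search Platforms Are Assortative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An online platform can influence whom its users meet, though not whom they accept. \citet{wittbrodt} shows that with two privately known types, complementary production, and a no-holdout condition, a revenue-maximizing platform exists and never lets different types meet. I give a short, self-contained proof. Reservation wages lie below the wages of the frictionless market, and the shortfalls bound the surplus of every possible match. This one inequality caps the value that the platform can extract and puts a floor under the information rent. Neither step requires a case distinction or the solution of a deviating agent's search problem. A small addition proves the theorem under a weaker no-holdout condition.
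\end{abstract}

\section{Introduction}

Job boards and dating services decide which users are shown to one another, and they charge for access. Since they do not observe how productive their users are, one might expect them to screen by distorting the pool of partners attached to the cheaper plan. \citet[Theorem 1]{wittbrodt} proves that they do not, in a steady-state search market with two types and complementary production. Provided low types never find it worthwhile to hold out for high partners, an optimal platform exists, and on every optimal platform users meet only their own type.

In this paper, I give a shorter proof of that theorem. The original passes through eight auxiliary results. It classifies equilibria into regimes, replaces the dynamic incentive constraints by constraints on persistent deviations, and then evaluates wages and rents regime by regime, determining along the way which partners a deviating agent accepts. The proof here consists of one lemma about steady states, two chains of inequalities, and a check that two candidate platforms are feasible.

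The main idea is to measure reservation wages against frictionless wages. Without search frictions, each agent would earn half the output of a match with their own type. Call the gap between this wage and the reservation wage the agent's \textit{shortfall}. When shortfalls are positive, complementarity implies that no meeting, accepted or rejected, yields more surplus than the sum of the two agents' shortfalls. Summing this inequality over all matches bounds the average reservation wage from above. Summing it over the meetings of a low type bounds the high type's rent from below. The assortative platform attains both bounds.

Positivity of the shortfalls comes from a one-line observation: a type that accepts everybody is unmatched no more often than the other type. The observation does not depend on which type is the high one, so it rules out holding out by both types at once. It also shows that the types are equally available whenever they match with each other.

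The same argument identifies the optimal fees and the efficient platform. It also allows the no-holdout condition to be relaxed. The original condition can hold only when search is sufficiently slow, whereas the relaxed one can hold at any search speed.

\subsection*{Related Literature}

The model, Theorem \ref{T:main}, and Corollaries \ref{C:char} and \ref{C:eff} are due to \citet{wittbrodt}, whose proof is the only earlier one I know.\footnote{I refer throughout to the two-type paper with the title given in the references, and use its numbering.} I keep that paper's plan of bounding gross value and information rent separately, and Proposition \ref{P:bounds} corresponds to its Proposition 5. I also borrow two estimates. The bound on the wage of an agent who holds out comes from its Lemma 5, which treats the low type. Its Proposition 6, on payment timing, bounds the rent by discarding positive parts, once in each regime, and uses $w_x<f_{xx}/2$ when cross-type matches are rejected. The new elements here are the symmetric steady-state argument, the use of a single inequality for both bounds in all equilibria, the direct treatment of the dynamic constraints, and the weaker hypothesis.

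The other tools are classical. The frictionless wages are those of \citet{becker}, and bounding the value of a matching by prices that cover every pair's surplus is weak duality for the assignment game of \citet{shapleyshubik}. The search technology is that of \citet{shimersmith}, who also bound an agent's value from below by imposing a suboptimal acceptance set. Bounding revenue with only the low type's participation constraint and the high type's incentive constraint is standard in screening \citep{mussarosen}. For related design problems, see \citet{damianoli} on a static revenue-maximizing matchmaker and \citet{immorlica} on welfare-maximizing search. No result from any of these papers is used without proof.

\section{Matching Model}\label{S:model}

A continuum of agents have types $x\in\{\lo,\hi\}$, with masses $\pi_\hi=\pi\in(0,1)$ and $\pi_\lo=1-\pi$. A match between $x$ and $y$ produces flow output $f_{xy}=f_{yx}$, where $0<f_{\lo\lo}<f_{\lo\hi}<f_{\hi\hi}$ and
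\begin{align}\label{E:SPM}\tag{SPM}
    f_{\lo\lo}+f_{\hi\hi}>2f_{\lo\hi}.
\end{align}
Meetings arrive at rate $\rho>0$, matches end at rate $\alpha>0$, and the discount rate is $r>0$. Write $\theta=\rho/(2(r+\alpha))$ and $[a]_+=\max\{a,0\}$.

\subsubsection*{Platforms}

A \textit{platform} assigns to each report $x$ a flow fee $t_x\in\mathbb R$ and a search distribution $g_x$. If $x$ is included, $g_x$ is a probability distribution over the included types. If $x$ is excluded, I set $g_x=0$. Market clearing requires
\begin{align}\label{E:MCC}\tag{MCC}
    \pi_\lo g_\lo(\hi)=\pi_\hi g_\hi(\lo)=:\epsilon.
\end{align}
The number $\epsilon$ is the \textit{mismatch rate}. It is zero whenever some type is excluded.

\subsubsection*{Steady States}

Let $w_x$ be the reservation wage of type $x$, gross of fees, and let $u_x\in[0,1]$ be its unmatched fraction. The surplus of a match is
\begin{align*}
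    s_{xy}=f_{xy}-w_x-w_y.
\end{align*}
Two unmatched agents who meet accept each other exactly when this surplus is strictly positive, and they split it equally.

\begin{defn}[Directed Steady State Search Equilibrium]
A \textit{DSE} of a platform is a triple $(w,\mathcal M,u)$ such that, for each $x$, $\mathcal M(x)=\{y:s_{xy}>0\}$ and
\begin{align}
    w_x&=\theta\sum_y g_x(y)u_y[s_{xy}]_+,\label{E:B}\tag{Bell}\\
    \alpha(1-u_x)&=\rho u_xm_x,
    \qquad\text{where }m_x:=\sum_{y\in\mathcal M(x)}g_x(y)u_y.\label{E:S}\tag{SS}
\end{align}
\end{defn}

Here $m_x$ is the probability that a meeting opportunity ends in a match. The equations imply $w_x\geq0$ and $u_x>0$. For an excluded type they give $w_x=0$ and $u_x=1$.

\subsubsection*{The Assortative Benchmark}

Let $u^0\in(0,1)$ solve $\alpha(1-u)=\rho u^2$, and put $k=\theta u^0$. Every DSE has the following two properties.
\begin{enumerate}
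    \item[(F1)] \textit{The number $u^0$ lies weakly between $m_x$ and $u_x$.} Indeed, \eqref{E:S} says that $m_x$ is the image of $u_x$ under the decreasing map $u\mapsto\alpha(1-u)/(\rho u)$, which fixes $u^0$.
    \item[(F2)] \textit{If $\epsilon=0$ or $s_{\lo\hi}\leq0$, then $s_{xx}>0$ for each $x$.} Otherwise both terms of \eqref{E:B} would vanish, giving $w_x=0$ and $s_{xx}=f_{xx}>0$.
\end{enumerate}
When $\epsilon=0$, an included type therefore has $m_x=u_x=u^0$ and $w_x=k(f_{xx}-2w_x)$. Its wage is
\begin{align*}
    w_x^0=\frac{k}{1+2k}f_{xx}.
\end{align*}
Conversely, these values satisfy \eqref{E:B} and \eqref{E:S}. A platform with $\epsilon=0$ thus has exactly one DSE.

\section{Equilibrium}\label{S:eq}

I now collect what is needed about equilibria with an arbitrary mismatch rate, under the hypothesis of \citet{wittbrodt}. All proofs are in Appendix \ref{A:proofs}.

\begin{assumption}[No-Holdout Condition]
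The primitives satisfy
\begin{align}\label{E:NH}\tag{NH}
    f_{\lo\lo}>\frac{2k}{1+k}f_{\lo\hi}.
\end{align}
\end{assumption}

\begin{lem}[Availability]\label{L:avail}
Assume \eqref{E:NH}. In every DSE of a platform that includes both types,
\begin{enumerate}[(i)]
    \item $s_{xx}>0$ for each $x$;
    \item $m_x\leq u^0\leq u_x$ for each $x$;
    \item $u_\lo=u_\hi$ if $s_{\lo\hi}>0$.
\end{enumerate}
\end{lem}

Both halves of part (ii) work against the designer. Truthful agents match no faster than in the benchmark, which limits what they will pay. Partners are at least as available as in the benchmark, which helps an agent who misreports and then accepts everybody.

Define the \textit{shortfall} of type $x$ as $e_x=\frac12f_{xx}-w_x$. Part (i) says that $e_x>0$, and \eqref{E:SPM} gives $s_{xy}\leq e_x+e_y$. Hence
\begin{align}\label{E:key}\tag{$\ast$}
    [s_{xy}]_+\leq e_x+e_y\qquad\text{for all }x,y.
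\end{align}
In other words, the shortfalls are feasible dual prices for the assignment problem with values $[s_{xy}]_+$.

\section{Platform Design}\label{S:design}

\subsection{Implementability}

An unmatched agent may leave or change their report at any time. Let $U_x=w_x-t_x$ be the net value of reporting truthfully. The dynamic constraints (D-IR) and (D-IC) of \citet{wittbrodt}, with the fee moved to the left-hand side of the latter, are
\begin{align}
    U_x&\geq0,\label{E:IR}\tag{IR}\\
    U_x+t_z&\geq\theta\sum_y g_z(y)u_y\bigl[f_{xy}-(U_x+t_z)-w_y\bigr]_+\qquad\text{for }z\neq x.\label{E:IC}\tag{IC}
\end{align}
A platform together with one of its DSE is \textit{feasible} if it satisfies \eqref{E:MCC}, \eqref{E:IR}, and \eqref{E:IC}. It is \textit{optimal} if it maximizes revenue $\pi_\lo t_\lo+\pi_\hi t_\hi$ among feasible pairs.\footnote{For an excluded type, \eqref{E:IR} gives $t_x\leq0$. Nothing below changes if this fee is required to be zero.}

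\subsection{Revenue Maximizing Platforms}

Revenue equals the average reservation wage less the utility left to agents:
\begin{align}\label{E:rev}
    \sum_x\pi_xt_x=\sum_x\pi_xw_x-U_\lo-\pi_\hi(U_\hi-U_\lo).
\end{align}
Inequality \eqref{E:key} controls both the first term and the last. Put
\begin{align*}
    \Delta=f_{\lo\hi}-f_{\lo\lo}>0,\qquad d^0=\frac{k}{1+k}\Delta.
\end{align*}

\begin{prop}[Value and Rent]\label{P:bounds}
Assume \eqref{E:NH}. Every feasible pair that includes both types satisfies
\begin{align*}
    \sum_x\pi_xw_x\leq\sum_x\pi_xw_x^0
    \qquad\text{and}\qquad
    U_\hi-U_\lo\geq d^0.
\end{align*}
The second inequality is strict when $\epsilon>0$.
\end{prop}

The rent bound considers just one deviation, in which a high type reports low and accepts whoever arrives. Whether this is the best deviation is irrelevant, since the designer must deter it in any case.

The bounds suggest two candidates, both with $\epsilon=0$. The \textit{full-inclusion platform} $P^F$ serves both types at fees $t_\lo=w_\lo^0$ and $t_\hi=w_\hi^0-d^0$. The \textit{high-only platform} $P^H$ excludes the low type and sets $t_\lo=0$ and $t_\hi=w_\hi^0$. Both are feasible, and no platform earns more than the better of them. This gives the main result.

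\begin{thm}[Optimal Platform]\label{T:main}
Under \eqref{E:NH}, maximal revenue is attained, and every platform that attains it has $\epsilon=0$.
\end{thm}

Comparing the two candidates completes the description of the optimum.

\begin{cor}\label{C:char}
Assume \eqref{E:NH}. If $[1+(1+\pi)k]f_{\lo\lo}>\pi(1+2k)f_{\lo\hi}$, the only optimal platform is $P^F$. Under the opposite strict inequality it is $P^H$, and under equality the optimal platforms are exactly these two.
\end{cor}

Lemma \ref{L:avail} also shows that exclusion is the only inefficiency the designer can choose. Steady-state output is
\begin{align*}
    \mathcal W=\frac{\rho}{2\alpha}\sum_x\sum_{y\in\mathcal M(x)}\pi_xg_x(y)u_xu_yf_{xy}.
\end{align*}

\begin{cor}\label{C:eff}
Assume \eqref{E:NH}. A platform and its DSE maximize $\mathcal W$ if and only if both types are included and $\epsilon=0$. In particular, $P^F$ is efficient.
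\end{cor}

\subsection{Discussion}

The table shows where the two proofs differ.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.24\textwidth}p{0.39\textwidth}p{0.27\textwidth}}
\hline
Step & \citet{wittbrodt} & This paper\\
\hline
Compare $u_\lo$ with $u_\hi$ & Three computations, in Lemmas 1, 5, and 6 & Inequality \eqref{E:compare}\\
Own types are accepted & Lemma 1 for $\hi$, Lemma 5 for $\lo$ & Inequality \eqref{E:holdout}, for both types\\
Bound gross value & Lemma 6, solving each regime & Chain \eqref{E:value}\\
Bound the rent & Proposition 5, in four cases & Chain \eqref{E:rent}\\
Handle incentives & Persistent deviations, single crossing, and participation (Proposition 4, Lemmas 4 and 7) & Identity \eqref{E:rev} and inequality \eqref{E:check}\\
\hline
\end{tabular}
\end{center}

The longer route yields additional information that the theorem does not need. For example, it shows that high types accept one another even without \eqref{E:NH}, and it characterizes the implementable full-inclusion platforms. I do not reprove those results or the extensions to other fee schedules and search speeds.

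\subsection{Relaxing the No-Holdout Condition}

Since $f_{\lo\lo}<f_{\lo\hi}$, condition \eqref{E:NH} forces $k<1$. That is, the benchmark matching rate $\rho u^0$ must be below $2(r+\alpha)$. The restriction arises because the bound on a holdout's wage ignores the partner's outside option. In fact, the partner's reservation wage is at least as large as the holdout's, and using this removes the restriction.

\begin{prop}[A Weaker Condition]\label{P:weak}
All of the preceding results remain true when \eqref{E:NH} is replaced by
\begin{align}\label{E:WNH}\tag{WNH}
    f_{\lo\lo}>\frac{2k}{1+2k}f_{\lo\hi}.
\end{align}
If \eqref{E:WNH} fails and $\pi=1/2$, some platform that includes both types has a DSE with $s_{\lo\lo}\leq0$.
\end{prop}

The coefficient in \eqref{E:WNH} is below one for every $k$. By the second statement, \eqref{E:WNH} is the weakest condition not involving $\pi$ under which Lemma \ref{L:avail} holds. I do not claim that it is necessary for Theorem \ref{T:main}.

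\section{Conclusion}

The optimality of assortative search follows from a comparison with the frictionless market. Under the no-holdout condition, reservation wages stay below frictionless wages, and no platform lowers either type's unmatched fraction below the assortative level. Complementarity then bounds both gross value and information rent by their assortative values. The steady-state comparison in Lemma \ref{L:avail} uses the fact that there are only two types, and I make no claim about richer type spaces.

\appendix

\section{Proofs}\label{A:proofs}

\subsection{The Main Theorem}

\begin{proof}[\normalfont\bfseries Proof of Lemma \ref{L:avail}]
If $s_{\lo\hi}\leq0$, then (i) is (F2), and (ii) follows from (F1) because $m_x=g_x(x)u_x\leq u_x$.

Now let $s_{\lo\hi}>0$. By \eqref{E:SPM}, $s_{\lo\lo}+s_{\hi\hi}>2s_{\lo\hi}>0$, so some type $y$ accepts everybody. Let $x$ be the other type. I claim that $u_y\leq u_x$. If $u_y>u_x$, then $m_x\leq u_y$, while $m_y\geq u_x$ because $m_y$ is a weighted average of $u_x$ and $u_y$. Thus
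\begin{align}\label{E:compare}
    \alpha(1-u_y)=\rho u_ym_y\geq\rho u_xu_y\geq\rho u_xm_x=\alpha(1-u_x),
\end{align}
which contradicts $u_y>u_x$. The claim gives $m_y\geq u_y$, and so $u_y\leq u^0$ by (F1).

If $s_{xx}\leq0$, then \eqref{E:B} yields
\begin{align}\label{E:holdout}
    w_x=\theta g_x(y)u_ys_{\lo\hi}\leq ks_{\lo\hi}\leq k(f_{\lo\hi}-w_x).
\end{align}
Hence $f_{\lo\lo}\leq f_{xx}\leq2w_x\leq\frac{2k}{1+k}f_{\lo\hi}$, contrary to \eqref{E:NH}. So $x$ also accepts everybody, and the claim with the roles exchanged gives $u_x\leq u_y$. Therefore $m_\lo=m_\hi=u_\lo=u_\hi$, and this common value is $u^0$ by (F1).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition \ref{P:bounds}]
The weights $\mu_{xy}=\pi_xg_x(y)u_y\mathbf 1\{s_{xy}>0\}$ are symmetric by \eqref{E:MCC} and Lemma \ref{L:avail}(iii), and $\sum_y\mu_{xy}=\pi_xm_x$. Using \eqref{E:B}, then \eqref{E:key}, and finally $m_x\leq u^0$ and $e_x>0$,
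\begin{align}\label{E:value}
    \sum_x\pi_xw_x
    =\theta\sum_{x,y}\mu_{xy}s_{xy}
    \leq\theta\sum_{x,y}\mu_{xy}(e_x+e_y)
    =2\theta\sum_x\pi_xm_xe_x
    \leq k\sum_x\pi_x(f_{xx}-2w_x).
\end{align}
This rearranges to the first inequality.

Let $d=U_\hi-U_\lo$, so that $U_\hi+t_\lo=w_\lo+d$. Let $Q=\theta\sum_yg_\lo(y)u_y$, which is at least $k$ by Lemma \ref{L:avail}(ii). Note that $f_{\hi y}\geq\frac12(f_{\lo\lo}+f_{yy})+\Delta$: this is an equality for $y=\lo$, and it holds strictly for $y=\hi$ by \eqref{E:SPM}. Apply in turn the high type's \eqref{E:IC} with $[a]_+\geq a$, this bound on $f_{\hi y}$, and \eqref{E:key} with \eqref{E:B}:
\begin{equation}\label{E:rent}
\begin{aligned}
    w_\lo+d
    &\geq\theta\sum_yg_\lo(y)u_y\,(f_{\hi y}-w_\lo-w_y-d)\\
    &\geq\theta\sum_yg_\lo(y)u_y\,(e_\lo+e_y+\Delta-d)
    \;\geq\;w_\lo+Q(\Delta-d).
\end{aligned}
\end{equation}
Thus $d\geq\frac{Q}{1+Q}\Delta\geq d^0$. If $\epsilon>0$, then $g_\lo(\hi)u_\hi>0$, so the middle inequality in \eqref{E:rent} is strict and $d>d^0$.
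\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{T:main}]
By \eqref{E:SPM}, $f_{\hi\hi}>2\Delta$, so $w_\hi^0>\frac{2k}{1+2k}\Delta>d^0$. The candidates $P^F$ and $P^H$ therefore have nonnegative fees, and their revenues are
\begin{align*}
    R^F=\pi_\lo w_\lo^0+\pi_\hi(w_\hi^0-d^0)>\pi_\lo w_\lo^0,
    \qquad
    R^H=\pi_\hi w_\hi^0.
\end{align*}

I first check feasibility. The utilities $(U_\lo,U_\hi)$ are $(0,d^0)$ on $P^F$ and $(0,0)$ on $P^H$. So \eqref{E:IR} holds, and the left-hand side of \eqref{E:IC} is nonnegative. This settles \eqref{E:IC} when $z$ is excluded. When $z$ is included, it reduces \eqref{E:IC} to $U_x+t_z\geq k(f_{xz}-U_x-t_z-w_z^0)$. Since $t_z=w_z^0-U_z$ and $(1+2k)w_z^0=kf_{zz}$, this is
\begin{align}\label{E:check}
    (1+k)(U_x-U_z)\geq k(f_{xz}-f_{zz}).
\end{align}
For $z=\lo$, which arises only on $P^F$, both sides equal $k\Delta$. For $z=\hi$, the left-hand side is $-k\Delta$ or $0$, and the right-hand side is below $-k\Delta$ by \eqref{E:SPM}. Both candidates are feasible.

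Now take any feasible pair. If it includes both types, then \eqref{E:rev}, $U_\lo\geq0$, and Proposition \ref{P:bounds} bound its revenue by $R^F$, strictly if $\epsilon>0$. Otherwise $\epsilon=0$, and \eqref{E:IR} gives $t_x\leq w_x^0$ for an included type and $t_x\leq0$ for an excluded one. Revenue is then at most $R^H$ if $\lo$ is excluded, and at most $\pi_\lo w_\lo^0<R^F$ if $\hi$ is excluded. Maximal revenue is thus $\max\{R^F,R^H\}$. It is attained, and only with $\epsilon=0$.
\end{proof}

\subsection{Further Results}

\begin{proof}[\normalfont\bfseries Proof of Corollary \ref{C:char}]
By the preceding proof, an optimal platform has $\epsilon=0$ and includes the high type. If it includes both types, it earns $R^F$, so \eqref{E:rev} forces $U_\lo=0$ and $U_\hi=d^0$, and it is $P^F$. Otherwise it earns $R^H$, which forces $U_\lo=U_\hi=0$, and it is $P^H$. Finally,
\[
    \frac{(1+k)(1+2k)}{k}\,(R^F-R^H)=[1+(1+\pi)k]f_{\lo\lo}-\pi(1+2k)f_{\lo\hi}.\qedhere
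\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary \ref{C:eff}]
The coefficients of $f_{xy}$ in $\mathcal W$ are symmetric by \eqref{E:MCC}, and by \eqref{E:S} their sum over $y$ is $\frac12\pi_x(1-u_x)$. Moreover $u_x\geq u^0$, by Lemma \ref{L:avail} under full inclusion and because $u_x\in\{u^0,1\}$ otherwise. Since $f_{xy}\leq\frac12(f_{xx}+f_{yy})$,
\begin{align*}
    \mathcal W\leq\frac12\sum_x\pi_x(1-u_x)f_{xx}\leq\frac{1-u^0}{2}\sum_x\pi_xf_{xx}.
\end{align*}
Both steps are equalities under full inclusion with $\epsilon=0$. Conversely, equality in the second forces $u_x=u^0$, and hence $m_x=u^0$, for each $x$. Then both types are included and every meeting that occurs is accepted, so by \eqref{E:SPM} equality in the first forces $\epsilon=0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition \ref{P:weak}]
Condition \eqref{E:NH} was used only in the proof of Lemma \ref{L:avail}, to rule out $s_{xx}\leq0<s_{\lo\hi}$ once $u_y\leq\min\{u_x,u^0\}$ was known. In that situation \eqref{E:SPM} gives $s_{yy}>2s_{\lo\hi}-s_{xx}>s_{\lo\hi}$, so \eqref{E:B} yields $w_y\geq\theta u_ys_{\lo\hi}\geq w_x$. Inequality \eqref{E:holdout} then improves to $w_x\leq ks_{\lo\hi}\leq k(f_{\lo\hi}-2w_x)$. Hence $f_{\lo\lo}\leq2w_x\leq\frac{2k}{1+2k}f_{\lo\hi}$, contrary to \eqref{E:WNH}.

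For the second statement take $\pi=\epsilon=1/2$, so that each type meets only the other. Then $u_\lo=u_\hi=u^0$ and $w_\lo=w_\hi=\frac{k}{1+2k}f_{\lo\hi}$ give $s_{\lo\hi}=f_{\lo\hi}/(1+2k)>0$ and satisfy \eqref{E:B} and \eqref{E:S}. In this DSE, $s_{\lo\lo}\leq0$ exactly when \eqref{E:WNH} fails.
\end{proof}

\end{document}
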